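\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\renewcommand{\labelenumi}{(\arabic{enumi})}
\newcommand{\Pos}{\mathrm{Pos}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\dep}{\mathrm{dp}}
\newcommand{\conv}{\leftrightarrow^{*}}
\newcommand{\Nat}{\mathbb{N}}

\begin{document}

\title{Proving confluence by postponing joins\\[0.4em]
\large --- Confluence of non-$E$-overlapping TRSs with linear or\\
almost weakly shallow right-hand sides ---}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a method for proving confluence of term rewriting systems (TRSs)
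that are neither left-linear nor terminating. A conversion is stored in a
nested structure, called a \emph{net}, in which a rule can be applied before
the terms at its repeated variables have been joined.

With this method we prove that every non-$E$-overlapping and \emph{graded}
TRS is confluent, where being graded is a decidable condition on the
occurrences of variables in the rules. A TRS is graded if, in its right-hand
sides, no path from the root to a variable meets two defined symbols.
This extends the theorem of Sakai, Ogawa and Oyamaguchi on weakly shallow
TRSs and establishes both generalizations that they propose.
Right-linear TRSs are graded as well. Hence every strongly non-overlapping
right-linear TRS is confluent, which answers Problem~58 of the RTA list of
open problems.
\end{abstract}

\section{Introduction}\label{sec:intro}

No algorithm decides confluence of term rewriting systems (TRSs), and the two
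classical criteria assume either termination~\cite{KB70} or
left-linearity~\cite{Rosen73}. When both assumptions fail, a TRS without
critical pairs need not be confluent~\cite{Huet80}. One then usually requires
the TRS to be \emph{non-$E$-overlapping}, which excludes overlaps even up to
conversions below the root, and restricts the shape of its rules.
Three lines of work are closest to this paper.

\begin{itemize}
\item The first restricts duplication. Confluence is known for right-ground
  TRSs~\cite{OO93} and for \emph{simple right-linear}
  TRSs~\cite{OOT95,TO95}, that is, right-linear TRSs whose rules erase all
  variables repeated on the left.

\item The second restricts the depths of variables. Gomi, Oyamaguchi and Ohta
  treat \emph{strongly depth-preserving} and \emph{strongly
  weight-preserving} TRSs~\cite{GOO96,GOO98}. Liu, Jouannaud and
  Ogawa~\cite{LJO15} treat layered systems in which the nesting of redexes
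  does not increase, and they allow certain overlaps.

\item The third restricts the positions of defined symbols. Continuing
  \cite{SO10,SOO15}, Sakai, Ogawa and Oyamaguchi~\cite{SOO26} prove that
  non-$E$-overlapping \emph{weakly shallow} TRSs are confluent. In such a TRS,
  neither side of a rule has a non-ground proper subterm with a defined root.
\end{itemize}

Some restriction on the rules is unavoidable.

\begin{example}[\cite{Klop80}]\label{ex:klop}
  In the non-$E$-overlapping TRS
  \[ R_1=\{\,f(x)\to d(x,f(x)),\ \ d(x,x)\to b,\ \ a\to f(a)\,\} \]
  we have $a\to f(a)\to d(a,f(a))\to d(f(a),f(a))\to b$, and therefore also
  $a\to^* f(b)$. The term $f(b)$ does not reduce to the normal form $b$.
\end{example}

The first rule of $R_1$ duplicates a variable, and it puts a variable under
two defined symbols. For each of these features it has been asked whether
forbidding it is enough. For duplication, this is Problem~58 of the RTA list,
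posed by Oyamaguchi in 1993~\cite{RTA58}: \emph{is every strongly
non-overlapping right-linear TRS confluent?} It is reported open
in~\cite{SOO26}, where its non-$E$-overlapping form is set as the long-term
goal. For defined symbols, the conclusion of~\cite{SOO26} proposes two
relaxations of weak shallowness. One is to constrain only right-hand sides.
The other is to admit \emph{almost weakly shallow} terms, in which every path
from the root to a variable has at most one occurrence of a defined symbol.

This paper answers all three questions by one theorem. We first prove a
general confluence criterion in terms of weights (Theorem~\ref{thm:general}).
We then define the decidable class of \emph{graded} TRSs
(Definition~\ref{def:graded}) and deduce that
``\emph{non-$E$-overlapping and graded TRSs are confluent}''
(Theorem~\ref{thm:main}). In particular, a non-$E$-overlapping TRS is confluent
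\begin{enumerate}
\item if all its right-hand sides are almost weakly shallow, or
\item if all its right-hand sides are linear.
\end{enumerate}
Neither statement puts any further condition on left-hand sides, and both
admit collapsing rules. Statement~(1) strictly extends the confluence theorem
of~\cite{SOO26}, and statement~(2) solves Problem~58. Strongly
weight-preserving TRSs are also graded, and so are systems that belong to
none of these three classes (Example~\ref{ex:mixed}).

\paragraph*{Remarks.}
By Example~\ref{ex:klop}, statement~(1) fails if two defined symbols are
allowed on a path, and statement~(2) fails if a variable may occur twice.
Two further natural relaxations also fail. The following variations of
Klop's example are strongly non-overlapping, because their left-hand sides
have distinct roots and only variables as arguments.

\begin{example}\label{ex:rulewise}
  One cannot choose between (1) and (2) rule by rule. Every right-hand side of
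  \[ R_2=\{\,f(x)\to e(x,x),\ \ e(x,y)\to d(x,f(y)),\ \
     d(x,x)\to b,\ \ a\to f(a)\,\} \]
  is linear or weakly shallow. As before, $a\to^*b$ and $a\to^*f(b)$.
  The reducts of $f(b)$ are $f(b)$ and $e(b,b)$ under zero or more copies of
  the context $d(b,\Box)$, so $b$ is not among them.
\end{example}

\begin{example}\label{ex:nondup}
  In (2), it is not enough that no variable occurs more often on the right
  than on the left. Consider
  \[ R_3=\{\,f(x,x)\to d(x,f(x,a)),\ \ d(x,x)\to b,\ \ a\to f(a,a)\,\}. \]
  Here $a\to f(a,a)\to d(a,f(a,a))\to^*b$, and so $a\to^*f(b,a)$.
  In a reduction $f(b,a)\to^*b$, the first two root steps would be
  $f(b,b)\to d(b,f(b,a))$ and $d(b,b)\to b$. Between them lies a shorter
  reduction $f(b,a)\to^*b$. Hence there is no such reduction.
\end{example}

The non-$E$-overlapping property is undecidable (see~\cite[Section~1]{SOO26}),
but it follows from the decidable properties of being strongly non-overlapping
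or non-$\omega$-overlapping. We thus obtain decidable criteria for confluence
(Corollary~\ref{cor:decidable}). Only this last step uses results from the
rewriting literature.

\paragraph*{Organization.}
Section~\ref{sec:overview} explains the idea of the proof and ends with a plan
of the remaining sections.

\section{Overview and intuition: Postponing joins}\label{sec:overview}

\subsection{The obstacle in the earlier approaches}

Consider a conversion
$r\sigma_1\leftarrow\ell\sigma_1\conv\ell\sigma_2\to r\sigma_2$
whose middle part takes place below the root. A term in the middle part need
not be a redex, since its subterms at the occurrences of a repeated variable
may differ. The natural procedure is to join these subterms, reach a redex
$\ell\theta$, and continue with the reductions $r\sigma_j\to^*r\theta$.
However, these reductions may be longer than the given conversion, so an
induction on the number of steps breaks down.

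For simple right-linear TRSs the problem does not arise, because the subterms
that have to be joined are erased. In~\cite{SOO26} the count of steps is
replaced by a bottom-up construction of finite confluent graphs, which relies
on weak shallowness.

\subsection{Nets and the induction scheme}

We do not compute the join when the rule is applied. We pass to the right-hand
side the conversions that are still to be joined, together with the demand that
they be joined \emph{before} any step above them is taken.

A \emph{net} is a connected collection of \emph{cells} and root steps, and a
cell $f(N_1,\ldots,N_n)$ has nets as its arguments. A \emph{join} of this cell
is a reduct of a term $f(u_1,\ldots,u_n)$ in which each $u_i$ is a join of
$N_i$. A join of a net is a join of all its cells. The demand above is thus
built into the notion of join, and it costs no steps. Our claim is that every
net has a join.

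\begin{example}\label{ex:running}
  The TRS
  \[ R_4=\{\,d(x,x)\to f(x),\ \ f(x)\to d(f(x),a),\ \ a\to f(a)\,\} \]
  is right-linear, but it is not simple right-linear, depth-preserving or
  weakly shallow. Consider the conversion
  $d(f(a),a)\leftarrow d(a,a)\to f(a)$. Let $K$ be the net with the cells $a$
  and $f(a)$ and the step $a\to f(a)$. The conversion is stored in the net
  with the cells $d(K,a)$ and $f(a)$ and the step $d(a,a)\to f(a)$.
  Counting the step inside $K$, this net has two steps.

  We unite the two arguments of $d(K,a)$ into one net $K\sqcup a$, and replace
  the cell $d(K,a)$ and its root step by the cell $f(K\sqcup a)$. One step
  remains. Every join of the new net is a join of the old one, because a join
  $u$ of $K\sqcup a$ gives the redex $d(u,u)$, which reduces to $f(u)$.
\end{example}

We call this operation \emph{elimination}. It is applied to a cell that has no
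incoming step in a spanning tree of the net, so that the net stays connected.
For a right-linear TRS no argument net is copied, and each elimination lowers
the total number of steps. A second operation, \emph{fusion}, merges two cells
that have a term in common.

Several ingredients come from earlier work. Measuring a conversion by a weight
that does not grow under non-duplicating rules is the method of Toyama and
Oyamaguchi~\cite{TO95}. Grouping terms that are convertible below the root, and
connecting the groups by a spanning set of root steps, follows~\cite{SOO26};
the proof graphs of~\cite{KS16} are related. Cells and fusion resemble the
nodes and merges of congruence closure~\cite{NO80}. What we add is the nested
notion of join and the elimination that it makes possible.

\subsection{Extending the class: duplicated variables}

If a variable occurs twice in $r$, its net is copied, and the copies may end up
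with different joins. In this case we do choose a join in advance, and we store
it in the net before copying. We have no useful bound on the number of steps
this adds, but we can control their depth. Accordingly, our weights are
polynomials in an indeterminate $z$, and a step at depth $n$ weighs $z^n$.
Depth is computed from numbers assigned to the function symbols, as
in~\cite{GOO96}, except that we allow the number~$0$. Above a symbol with a
positive number, only the degree of the weight of an argument is visible.
Copies and additional steps below such a symbol are then harmless.

\subsection{Organization of the paper}

Section~\ref{sec:nets} defines nets and their joins.
Section~\ref{sec:weights} introduces weights, fusion and elimination, and proves
the general criterion, Theorem~\ref{thm:general}.
Section~\ref{sec:graded} constructs weights for graded TRSs and derives
Theorem~\ref{thm:main} and its corollaries.
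Section~\ref{sec:conclusion} states what remains open.

\section{Term rewriting systems and their nets}\label{sec:nets}

\subsection{Notation and terminology of TRS}

Terms are built from a finite signature $F$ and an infinite set $X$ of
variables. We write $\Var(t)$ for the set of variables of $t$, $\Pos_X(t)$ for
the set of their positions, $t|_p$ for the subterm at $p$, and $\varepsilon$ for
the root position. The \emph{height} of $t$ is the greatest length of a position
of $t$.

A TRS $R$ is a finite set of rules $\ell\to r$ with $\ell\notin X$ and
$\Var(r)\subseteq\Var(\ell)$. Rules that differ by a renaming of variables are
identified. The roots of the left-hand sides are the \emph{defined symbols}.
A \emph{root step} is a pair $(\ell\sigma,r\sigma)$, and $\ell\sigma$ is a
\emph{redex}. The rewrite relation is written $\to$, and $t$ is a \emph{reduct}
of $s$ if $s\to^*t$. The TRS is \emph{confluent} if any two terms with
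$s\conv t$ have a common reduct. It is \emph{right-linear} if no right-hand side
contains a variable twice.

We write $s\sim t$ if $s$ and $t$ are convertible by steps below the root.
Equivalently, $s=t\in X$, or $s=f(s_1,\ldots,s_n)$ and $t=f(t_1,\ldots,t_n)$
with $s_i\conv t_i$ for all $i$.

\begin{definition}\label{def:overlap}
  A TRS is \emph{non-$E$-overlapping} if the following holds for all rules
  $\ell_1\to r_1$ and $\ell_2\to r_2$, all non-variable positions $p$ of
  $\ell_2$, and all substitutions $\sigma_1,\sigma_2$:
  if $\ell_1\sigma_1\sim(\ell_2|_p)\sigma_2$, then $p=\varepsilon$ and the two
  rules are the same.
\end{definition}

A term $t$ is \emph{rigid} if there is no redex $s$ with $s\sim t$.
We use Definition~\ref{def:overlap} in the following form, obtained by
separating the cases $p\neq\varepsilon$ and $p=\varepsilon$.

\begin{proposition}\label{prop:overlap}
  Let $R$ be non-$E$-overlapping.
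  \begin{enumerate}
  \item Every instance of a non-variable proper subterm of a left-hand side is
    rigid.
  \item Root steps $(s,t)$ and $(s',t')$ with $s\sim s'$ are instances of the
    same rule.
  \end{enumerate}
\end{proposition}

\subsection{Cells, nets and their joins}

\begin{definition}\label{def:net}
  \emph{Cells}, \emph{nets} and their sets $M(\cdot)$ of \emph{members} are
  defined by simultaneous induction.
  \begin{enumerate}
  \item A variable $x$ is a cell, and $M(x)=\{x\}$.
  \item If $f\in F$ has arity $n\geq0$ and $N_1,\ldots,N_n$ are nets, then the
    expression $f(N_1,\ldots,N_n)$ is a cell. Its members are the terms
    $f(t_1,\ldots,t_n)$ with $t_i\in M(N_i)$ for all $i$.
  \item Let $\mathcal A$ be a finite non-empty multiset of cells, and let $S$
    be a finite set of root steps with both ends in
    $\bigcup_{A\in\mathcal A}M(A)$. Call two cells of $\mathcal A$
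    \emph{adjacent} if they share a member, or if a step in $S$ leads from a
    member of one to a member of the other. If the resulting undirected graph
    on $\mathcal A$ is connected, then $N=(\mathcal A,S)$ is a net, and
    $M(N)=\bigcup_{A\in\mathcal A}M(A)$.
  \end{enumerate}
\end{definition}

By the cells and the steps \emph{of} $N$ we mean the elements of $\mathcal A$
and $S$, not those nested inside them. A cell $A$ is also regarded as the net
$(\{A\},\emptyset)$. Every net has a finite non-empty set of members, and
$\hgt(N)$ denotes the greatest height of a member.

\begin{definition}\label{def:join}
  The sets $J(\cdot)$ of \emph{joins} of cells and nets are given by
  \begin{align*}
    J(x)&=\{x\},\\
    J(f(N_1,\ldots,N_n))&=\{\,u\mid f(u_1,\ldots,u_n)\to^*u
      \text{ for some }u_1\in J(N_1),\ldots,u_n\in J(N_n)\,\},\\
    J((\mathcal A,S))&=\textstyle\bigcap_{A\in\mathcal A}J(A).
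  \end{align*}
\end{definition}

\begin{lemma}\label{lem:basic}
  Let $N$ be a net and $A$ a cell.
  \begin{enumerate}
  \item $J(N)$ is closed under reduction, and $t\to^*u$ for all $t\in M(N)$ and
    $u\in J(N)$.
  \item $s\conv t$ for all $s,t\in M(N)$, and $s\sim t$ for all $s,t\in M(A)$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  We use induction along Definition~\ref{def:net}. For a variable the claims
  hold because variables are normal forms. For a cell $f(N_1,\ldots,N_n)$, the
  set of joins is closed under reduction by definition, and the other claims
  follow by applying the induction hypothesis in each argument. For a net,
  (1) holds because each member lies in some cell $B$ and
  $J(N)\subseteq J(B)$, and because intersections preserve closure under
  reduction. Claim~(2) follows from connectedness.
\end{proof}

If two nets $N$ and $N'$ share a member, their \emph{union} $N\sqcup N'$ has the
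cells of both and the steps of both. It is connected, hence a net, and
\begin{equation}\label{eq:union}
  M(N\sqcup N')=M(N)\cup M(N'),\qquad J(N\sqcup N')=J(N)\cap J(N').
\end{equation}

\begin{lemma}\label{lem:conversion}
  If $s\conv t$, then some net has both $s$ and $t$ as members.
\end{lemma}

\begin{proof}
  By Definition~\ref{def:net}(1) and (2), every term can be read as a cell whose
  only member is that term. This covers $s=t$. For a step $s\to t$ at position
  $p$ we use induction on $p$. If $p=\varepsilon$, take the net with the cells
  $s,t$ and the step $(s,t)$. If $p=iq$ and $s=f(s_1,\ldots,s_n)$, take
  $f(s_1,\ldots,N,\ldots,s_n)$, where the $i$-th argument $N$ is a net with the
  members $s|_i$ and $t|_i$. For a longer conversion, take the union of the nets
  of its successive steps.
\end{proof}

\section{Weights of nets and elimination of root steps}\label{sec:weights}

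\subsection{Weights}

Let $W=\Nat[z]$ be the set of polynomials with non-negative integer
coefficients. Put $\alpha<\beta$ if $\beta-\alpha$ has a positive leading
coefficient. This is a well-order, of type $\omega^\omega$, and addition is
strictly monotone in each argument. Define $\varphi:W\to W$ by
\[ \varphi(0)=0,\qquad \varphi(\alpha)=z^{1+\deg\alpha}\quad(\alpha\neq0). \]
Then $\varphi$ is monotone, and
\begin{equation}\label{eq:phi}
  \alpha\leq\varphi(\alpha),\qquad
  \varphi(\alpha+\beta)=\varphi(\max(\alpha,\beta))
  =\max(\varphi(\alpha),\varphi(\beta)).
\end{equation}
We write $\varphi^k$ for the $k$-th iterate, with $\varphi^0$ the identity.
Empty sums and empty maxima are $0$.

\begin{definition}\label{def:weighting}
  A \emph{weighting} assigns to each $n$-ary $f\in F$ a function
  $[f]:W^n\to W$ such that, for all $\vec\alpha,\vec\beta\in W^n$,
  \begin{enumerate}
  \item[(W1)] $[f]$ is monotone in each argument, and
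    $\alpha_i\leq[f](\vec\alpha)$ for all $i$;
  \item[(W2)] $[f](\vec\alpha+\vec\beta)\leq[f](\vec\alpha)+[f](\vec\beta)$;
  \item[(W3)] if $\varphi(\alpha_i)\leq\varphi(\beta_i)$ for all $i$, then
    $\varphi([f](\vec\alpha))\leq\varphi([f](\vec\beta))$.
  \end{enumerate}
  The \emph{weight} of a cell or a net is then defined by $w(x)=0$ and
  \[
    w(f(N_1,\ldots,N_n))=[f](w(N_1),\ldots,w(N_n)),\qquad
    w((\mathcal A,S))=|S|+\sum_{A\in\mathcal A}w(A).
  \]
\end{definition}

Clearly $w(N\sqcup N')\leq w(N)+w(N')$.

For a term $t$ and a family $\alpha=(\alpha_p)_{p\in\Pos_X(t)}$ in $W$, let
$[t]_\alpha$ be the value of $t$ when each symbol $f$ is read as $[f]$ and the
variable at position $p$ is read as $\alpha_p$. Different occurrences of a
variable may receive different values. For a family $\gamma$ indexed by
variables, $[t]_\gamma$ is the value when every occurrence of $x$ is read
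as $\gamma_x$.

\begin{definition}\label{def:admissible}
  A weighting is \emph{admissible} for $R$ if the following holds for every rule
  $\ell\to r$ and every family $\alpha=(\alpha_p)_{p\in\Pos_X(\ell)}$, where
  $\beta_x=\sum_{p:\,\ell|_p=x}\alpha_p$.
  \begin{enumerate}
  \item[(A1)] $\beta_x\leq[\ell]_\alpha$ for every $x\in\Var(\ell)$.
  \item[(A2)] $[r]_\gamma\leq[\ell]_\alpha$ for every family
    $(\gamma_x)_{x\in\Var(r)}$ such that $\gamma_x\leq\beta_x$ when $x$ occurs
    once in $r$, and $\varphi(\gamma_x)\leq\varphi(\beta_x)$ when $x$ occurs
    more than once in $r$.
  \end{enumerate}
\end{definition}

\begin{example}\label{ex:sum}
  The functions $[f](\vec\alpha)=\sum_i\alpha_i$ form a weighting, for which
  $w(N)$ counts the steps in $N$ at all levels of nesting. Here
  $[\ell]_\alpha=\sum_x\beta_x$, so this weighting is admissible for every
  right-linear TRS.
\end{example}

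In the rest of this section, $R$ is a non-$E$-overlapping TRS with a fixed
admissible weighting.

\subsection{Solvable nets and fusion}

The following property is what we prove by induction. Its first part serves to
match a left-hand side against a cell. Its second part provides a join and
controls the cost of recording that join as a member.

\begin{definition}\label{def:solvable}
  A net $N$ is \emph{solvable} if
  \begin{enumerate}
  \item[(S1)] there is a cell $P$ such that $w(P)\leq w(N)$,
    $J(P)\subseteq J(N)$, and every rigid member of $N$ is a member of $P$; and
  \item[(S2)] there is a net $N^+$ such that $M(N)\subseteq M(N^+)$,
    $M(N^+)\cap J(N)\neq\emptyset$, and $\varphi(w(N^+))\leq\varphi(w(N))$.
  \end{enumerate}
  A net $K$ \emph{refines} $N$ if $w(K)\leq w(N)$, $J(K)\subseteq J(N)$, the two
  nets share a member, and every rigid member of $N$ is a member of $K$.
\end{definition}

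\begin{lemma}\label{lem:refine}
  If $K$ refines $N$ and $K$ is solvable, then $N$ is solvable.
\end{lemma}

\begin{proof}
  A cell that witnesses (S1) for $K$ does so for $N$. Let $K^+$ witness (S2) for
  $K$. Since $M(K)\subseteq M(K^+)$, the nets $N$ and $K^+$ share a member.
  Put $N^+=N\sqcup K^+$. Its members include those of $N$ and an element of
  $J(K)\subseteq J(N)$. By~\eqref{eq:phi},
  \[ \varphi(w(N^+))\leq\max\bigl(\varphi(w(N)),\varphi(w(K^+))\bigr)
     =\varphi(w(N)). \qedhere \]
\end{proof}

\begin{lemma}[Fusion]\label{lem:fusion}
  If cells $A$ and $B$ share a member, then there is a cell $C$ with
  \[
  \begin{aligned}
    M(C)&\supseteq M(A)\cup M(B), &\qquad J(C)&\subseteq J(A)\cap J(B),\\
    w(C)&\leq w(A)+w(B), & \hgt(C)&=\max(\hgt(A),\hgt(B)).
  \end{aligned}
  \]
\end{lemma}

\begin{proof}
  If the shared member is a variable, then $A=B$ and we take $C=A$. Otherwise it
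  is a term $f(t_1,\ldots,t_n)$, and $A=f(K_1,\ldots,K_n)$ and
  $B=f(L_1,\ldots,L_n)$ with $t_i\in M(K_i)\cap M(L_i)$. Take
  $C=f(K_1\sqcup L_1,\ldots,K_n\sqcup L_n)$. The claims on members, joins and
  height follow from~\eqref{eq:union}. The claim on weight follows from (W1)
  and (W2).
\end{proof}

\subsection{Elimination of a cell that contains a redex}

In the next two lemmas, $\ell\to r$ is a rule of $R$, and $A$ is a cell with
members $\ell\sigma_1,\ldots,\ell\sigma_m$, where $m\geq1$. Other members of $A$
need not be instances of $\ell$.

\begin{lemma}[Matching]\label{lem:matching}
  Assume that every net of weight at most $w(A)$ is solvable. Then there are
  nets $K_p$, for $p\in\Pos_X(\ell)$, such that
  \begin{enumerate}
  \item $(\ell|_p)\sigma_j\in M(K_p)$ for all $p$ and $j$,
  \item $[\ell]_\alpha\leq w(A)$, where $\alpha_p=w(K_p)$, and
  \item $\ell\theta\in J(A)$ for every substitution $\theta$ such that
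    $(\ell|_p)\theta\in J(K_p)$ for all $p$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  We prove the same statement for all pairs $(u,K)$ in place of $(\ell,A)$, where
  either $(u,K)=(\ell,A)$, or $u$ is a proper subterm of $\ell$ and $K$ is a net
  with $w(K)\leq w(A)$ and $u\sigma_1,\ldots,u\sigma_m\in M(K)$.
  We use induction on $u$. If $u$ is a variable, take $K_\varepsilon=K$.

  Let $u=f(u_1,\ldots,u_n)$ with $n\geq0$. There is a cell $P$ with
  \[ u\sigma_1,\ldots,u\sigma_m\in M(P),\qquad w(P)\leq w(K),\qquad
     J(P)\subseteq J(K). \]
  Indeed, if $(u,K)=(\ell,A)$, take $P=A$. Otherwise the terms $u\sigma_j$ are
  rigid by Proposition~\ref{prop:overlap}(1), and (S1) for $K$ provides $P$.

  Since $P$ has a member with root $f$, it has the form $f(P_1,\ldots,P_n)$ for
  nets $P_i$. We have $u_i\sigma_j\in M(P_i)$ for all $j$, and
  $w(P_i)\leq w(P)\leq w(A)$ by (W1). Apply the induction hypothesis to each pair
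  $(u_i,P_i)$, and let $K_{iq}$ be the net it gives for $q\in\Pos_X(u_i)$.
  Then (1) holds. By (W1),
  \[ [u]_\alpha\leq[f](w(P_1),\ldots,w(P_n))=w(P)\leq w(K), \]
  which is (2). If $\theta$ is as in (3), then $u_i\theta\in J(P_i)$ for all $i$,
  and so $u\theta\in J(P)\subseteq J(K)$.
\end{proof}

\begin{lemma}[Elimination]\label{lem:elimination}
  Assume that every net of weight at most $w(A)$ is solvable. Then there is a net
  $Q$ such that
  \[ r\sigma_1,\ldots,r\sigma_m\in M(Q),\qquad w(Q)\leq w(A),\qquad
     J(Q)\subseteq J(A). \]
\end{lemma}

\begin{proof}
  Take $K_p$ and $\alpha$ from Lemma~\ref{lem:matching}, and let $\beta_x$ be as
  in Definition~\ref{def:admissible}.
  \begin{description}
  \item[Step 1. The net of a variable.]
    Let $x\in\Var(\ell)$. All nets $K_p$ with $\ell|_p=x$ have the member
    $x\sigma_1$, so their union $N_x$ is a net. It has the members
    $x\sigma_1,\ldots,x\sigma_m$. By~\eqref{eq:union} and
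    Lemma~\ref{lem:matching}(3),
    \begin{equation}\label{eq:redex}
      \ell\theta\in J(A)\quad\text{whenever $x\theta\in J(N_x)$ for all
      $x\in\Var(\ell)$.}
    \end{equation}
    By (A1), $w(N_x)\leq\beta_x\leq[\ell]_\alpha\leq w(A)$. Hence $N_x$ is
    solvable. Fix a net $N_x^+$ as in (S2) and a term
    $t_x\in M(N_x^+)\cap J(N_x)$.

  \item[Step 2. Construction of $Q$.]
    For $x\in\Var(r)$, let $L_x=N_x$ if $x$ occurs once in $r$, and $L_x=N_x^+$
    otherwise. For the subterms of $r$, define nets by $x\langle L\rangle=L_x$
    and
    $f(v_1,\ldots,v_n)\langle L\rangle
      =f(v_1\langle L\rangle,\ldots,v_n\langle L\rangle)$.
    Put $Q=r\langle L\rangle$.

    Since $x\sigma_j\in M(L_x)$ for all $x\in\Var(r)$, we have
    $r\sigma_j\in M(Q)$. The family $\gamma_x=w(L_x)$ satisfies the hypothesis of
    (A2), by $w(N_x)\leq\beta_x$ and (S2). Therefore
    $w(Q)=[r]_\gamma\leq[\ell]_\alpha\leq w(A)$.

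  \item[Step 3. The joins of $Q$.]
    Let $u\in J(Q)$. By Definition~\ref{def:join} and induction on $r$, there are
    terms $u_q\in J(L_{r|_q})$, for $q\in\Pos_X(r)$, such that $u'\to^*u$, where
    $u'$ is obtained from $r$ by placing $u_q$ at each position $q$.
    Define $\theta$ on $\Var(\ell)$ by
    \[
      x\theta=\begin{cases}
        u_q&\text{if $x$ occurs exactly once in $r$, at position $q$,}\\
        t_x&\text{otherwise.}
      \end{cases}
    \]
    In both cases $x\theta\in J(N_x)$, so $\ell\theta\in J(A)$
    by~\eqref{eq:redex}.

    Suppose that $x$ occurs more than once in $r$, and let $r|_q=x$. Then $t_x$
    is a member of $L_x=N_x^+$ and $u_q$ is a join of it. Thus
    $x\theta=t_x\to^*u_q$ by Lemma~\ref{lem:basic}(1). It follows that
    $\ell\theta\to r\theta\to^*u'\to^*u$. As $J(A)$ is closed under reduction,
    $u\in J(A)$. \qedhere
  \end{description}
\end{proof}

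Note that collapsing rules need no separate treatment. If $r$ is a variable $x$,
then $Q$ is the net $N_x$.

\subsection{Existence of joins}

\begin{theorem}\label{thm:general}
  Let $R$ be a non-$E$-overlapping TRS with an admissible weighting. Then every
  net is solvable, and $R$ is confluent.
\end{theorem}

\begin{proof}
  We show that a net $N=(\mathcal A,S)$ is solvable by induction on the triple
  $(w(N),\hgt(N),|\mathcal A|)$, ordered lexicographically.
  \begin{description}
  \item[Case 1: $\mathcal A$ consists of one cell $A$.]
    Then $M(N)=M(A)$, $J(N)=J(A)$ and $w(A)\leq w(N)$, so (S1) holds with $P=A$.
    If $A$ is a variable, (S2) holds with $N^+=N$.

    Let $A=f(N_1,\ldots,N_n)$ with $n\geq0$. Each $N_i$ satisfies
    $w(N_i)\leq w(N)$ by (W1), and $\hgt(N_i)<\hgt(N)$. Hence it is solvable.
    Take $N_i^+$ as in (S2) and $t_i\in M(N_i^+)\cap J(N_i)$, and put
    $N^+=f(N_1^+,\ldots,N_n^+)$. Then $M(N)\subseteq M(N^+)$ and
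    $f(t_1,\ldots,t_n)\in M(N^+)\cap J(N)$. By (W3),
    $\varphi(w(N^+))\leq\varphi(w(A))\leq\varphi(w(N))$.

  \item[Case 2: Two cells of the multiset $\mathcal A$ share a member.]
    Replace them by the cell of Lemma~\ref{lem:fusion}, keeping $S$. The new cell
    has all members of the two old ones, so the result is a net $K$. By that
    lemma, $K$ refines $N$ and $\hgt(K)=\hgt(N)$. Since $K$ has fewer cells, it
    is solvable. So is $N$, by Lemma~\ref{lem:refine}.

  \item[Case 3: $|\mathcal A|\geq2$, and no two cells share a member.]
    Each step in $S$ now determines a directed edge between cells, possibly a
    loop. By connectedness, some subset $S_0\subseteq S$ forms a spanning tree on
    $\mathcal A$ when directions are ignored. Since $|S_0|=|\mathcal A|-1$, some
    cell $A$ has no incoming edge in $S_0$. The tree has at least two vertices,
    so $A$ has $m\geq1$ outgoing edges in $S_0$. By Lemma~\ref{lem:basic}(2) and
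    Proposition~\ref{prop:overlap}(2), these are instances
    \[ (\ell\sigma_1,r\sigma_1),\ \ldots,\ (\ell\sigma_m,r\sigma_m) \]
    of a single rule $\ell\to r$.

    Since $S\neq\emptyset$, we have $w(A)<w(N)$. By the induction hypothesis,
    every net of weight at most $w(A)$ is solvable. Let $Q$ be the net of
    Lemma~\ref{lem:elimination}. Form $K$ from $(\mathcal A,S_0)$ by deleting $A$
    and its $m$ outgoing steps, and adding the cells and the steps of $Q$.

    We check that $K$ is a net. No remaining step of $S_0$ has an end in $M(A)$.
    Deleting $A$ splits the tree into $m$ subtrees, each of which has a cell
    containing one of the terms $r\sigma_j$. All these terms are members of the
    net $Q$. Hence $K$ is connected.

    Next, $w(Q)\leq w(A)$ gives $w(K)+m\leq w(N)$, and $J(Q)\subseteq J(A)$ gives
    $J(K)\subseteq J(N)$. The nets $K$ and $N$ share the member $r\sigma_1$.
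    Every member $t$ of $A$ satisfies $t\sim\ell\sigma_1$ and is not rigid, so
    all rigid members of $N$ are members of $K$. Thus $K$ refines $N$ and has
    smaller weight. The induction hypothesis and Lemma~\ref{lem:refine} show that
    $N$ is solvable.
  \end{description}
  Finally, let $s\conv t$. By Lemma~\ref{lem:conversion}, both terms are members
  of a net. This net has a join by (S2), and the join is a common reduct of $s$
  and $t$ by Lemma~\ref{lem:basic}(1).
\end{proof}

With Example~\ref{ex:sum}, this theorem already settles the right-linear case.

\section{Non-$E$-overlapping and graded TRSs}\label{sec:graded}

\subsection{Designing weights for graded TRSs}

A \emph{grading} assigns a number $k(f)\in\Nat$, its \emph{grade}, to each
$f\in F$, and declares some of the symbols of grade $0$ \emph{additive}.
The \emph{depth} $\dep_t(p)$ of a position $p$ of $t$ is the sum of the grades of
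the symbols at the proper prefixes of $p$. Two variable positions of $t$ are
\emph{separated} if they are distinct and their longest common prefix has depth
$0$ and carries an additive symbol. A set of variable positions is separated if
any two distinct elements of it are.

\begin{definition}\label{def:graded}
  A TRS is \emph{graded} if there is a grading for which every rule $\ell\to r$
  satisfies the following conditions, where $p,p'$ range over $\Pos_X(\ell)$ and
  $q,q'$ over $\Pos_X(r)$.
  \begin{enumerate}
  \item[(G1)] If $\ell|_p=r|_q$, then $\dep_r(q)\leq\dep_\ell(p)$.
  \item[(G2)] If $\dep_\ell(p)=0$, then the variable $\ell|_p$ occurs at most
    once in $r$, and $p$ is separated from every other position of this variable
    in $\ell$.
  \item[(G3)] If $\ell|_p=r|_q$ and $\ell|_{p'}=r|_{q'}$, and $q,q'$ are
    separated in $r$, then $p,p'$ are separated in $\ell$.
  \end{enumerate}
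\end{definition}

In (G3) the case $p=p'$ is included. Thus separated positions of $r$ must carry
distinct variables.

Given a grading, we define
\begin{equation}\label{eq:weighting}
  [f](\alpha_1,\ldots,\alpha_n)=
  \begin{cases}
    \alpha_1+\cdots+\alpha_n&\text{if $f$ is additive,}\\
    \varphi^{k(f)}(\max_i\alpha_i)&\text{otherwise.}
  \end{cases}
\end{equation}

\begin{lemma}\label{lem:value}
  The functions~\eqref{eq:weighting} form a weighting. Moreover, for every term
  $t$ and every family $\alpha=(\alpha_p)_{p\in\Pos_X(t)}$,
  \[
    [t]_\alpha=\max_{U}\ \sum_{p\in U}\varphi^{\dep_t(p)}(\alpha_p),
  \]
  where $U$ ranges over the separated subsets of $\Pos_X(t)$.
\end{lemma}

\begin{proof}
  Condition (W1) holds because $\varphi$ is monotone and
  $\alpha\leq\varphi(\alpha)$. Sum, maximum and $\varphi$ are monotone and
  subadditive, and so are their compositions, which gives (W2).
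  By~\eqref{eq:phi}, in both cases of~\eqref{eq:weighting} we have
  $\varphi([f](\vec\alpha))=\varphi^{k(f)}(\max_i\varphi(\alpha_i))$, which
  gives (W3).

  We prove the formula by induction on $t$. It is clear for a variable. Let
  $t=f(t_1,\ldots,t_n)$. If $k(f)=0$, then depth and separation within an argument
  $t_i$ are the same as in $t$. In this case the separated sets of $t$ are the
  unions of one separated set from each argument if $f$ is additive, and the
  separated sets of single arguments if it is not. This matches the sum and the
  maximum in~\eqref{eq:weighting}.

  If $k(f)>0$, a separated set of $t$ has at most one element.
  By~\eqref{eq:phi}, $\varphi^{k(f)}$ maps a sum to the maximum of the images of
  its summands. So the induction hypothesis yields
  $[t]_\alpha=\max_p\varphi^{\dep_t(p)}(\alpha_p)$, as required.
\end{proof}

\begin{lemma}\label{lem:admissible}
  If all rules of $R$ satisfy {\rm(G1)--(G3)}, then the
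  weighting~\eqref{eq:weighting} is admissible for $R$.
\end{lemma}

\begin{proof}
  Let $\ell\to r$, $\alpha$ and $\beta$ be as in Definition~\ref{def:admissible},
  and let $x\in\Var(\ell)$. If $x$ has positions of positive depth in $\ell$, let
  $p_x$ be one of them at which $\alpha$ is greatest. Let $U_x$ consist of the
  positions of $x$ in $\ell$ of depth $0$, together with $p_x$ if it is defined.
  Put
  \[ b_x=\sum_{p\in U_x}\varphi^{\dep_\ell(p)}(\alpha_p). \]
  By (G2), $U_x$ is separated. Hence $b_x\leq[\ell]_\alpha$ by
  Lemma~\ref{lem:value}.
  \begin{description}
  \item[Proof of (A1).]
    Suppose that $p_x$ is defined, and let $\delta$ be the sum of the $\alpha_p$
    over the positions $p$ of $x$ of positive depth. By~\eqref{eq:phi},
    \[ \delta\leq\varphi(\delta)=\varphi(\alpha_{p_x})
       \leq\varphi^{\dep_\ell(p_x)}(\alpha_{p_x}). \]
    The positions of depth $0$ contribute equally to $\beta_x$ and $b_x$.
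    So $\beta_x\leq b_x\leq[\ell]_\alpha$, whether or not $p_x$ is defined.

  \item[Proof of (A2).]
    Let $\gamma$ be as in (A2). We first show that
    \begin{equation}\label{eq:occurrence}
      \varphi^{\dep_r(q)}(\gamma_x)\leq b_x\qquad\text{whenever }r|_q=x.
    \end{equation}
    Suppose that $x$ has a position of depth $0$ in $\ell$. Then $\dep_r(q)=0$ by
    (G1), and $x$ occurs once in $r$ by (G2). Hence
    $\gamma_x\leq\beta_x\leq b_x$.

    Otherwise $U_x=\{p_x\}$. Put $e=\dep_\ell(p_x)$. Then $e\geq1$, and
    $e\geq\dep_r(q)$ by (G1). However often $x$ occurs in $r$, we have
    $\varphi(\gamma_x)\leq\varphi(\beta_x)=\varphi(\alpha_{p_x})$. Therefore
    $\varphi^{\dep_r(q)}(\gamma_x)\leq\varphi^e(\gamma_x)
      \leq\varphi^e(\alpha_{p_x})=b_x$.
    This proves~\eqref{eq:occurrence}.

    Now let $V\subseteq\Pos_X(r)$ be separated. By (G3), the sets $U_{r|_q}$ for
    $q\in V$ are pairwise disjoint, and their union is separated in $\ell$.
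    By~\eqref{eq:occurrence} and Lemma~\ref{lem:value},
    \[ \sum_{q\in V}\varphi^{\dep_r(q)}(\gamma_{r|_q})
       \leq\sum_{q\in V}b_{r|_q}\leq[\ell]_\alpha. \]
    The maximum of the leftmost expression over $V$ is $[r]_\gamma$, again by
    Lemma~\ref{lem:value}. \qedhere
  \end{description}
\end{proof}

\subsection{Confluence of non-$E$-overlapping and graded TRSs}

\begin{theorem}\label{thm:main}
  Every non-$E$-overlapping and graded TRS is confluent.
\end{theorem}

\begin{proof}
  Such a TRS has an admissible weighting by Lemmas~\ref{lem:value}
  and~\ref{lem:admissible}, so Theorem~\ref{thm:general} applies.
\end{proof}

\begin{corollary}\label{cor:shallow}
  A non-$E$-overlapping TRS whose right-hand sides are almost weakly shallow is
  confluent.
\end{corollary}

\begin{proof}
  Give grade $1$ to the defined symbols and grade $0$ to the others, and let no
  symbol be additive. Variables have depth at least $1$ in left-hand sides, whose
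  roots are defined, and depth at most $1$ in right-hand sides. So (G1) holds, and
  (G2) and (G3) hold vacuously.
\end{proof}

Every weakly shallow term is almost weakly shallow. Thus
Corollary~\ref{cor:shallow} contains the confluence theorem of~\cite{SOO26} and
both extensions proposed there. The proof in~\cite{SOO26} also constructs
subterm-closed finite graphs, as its induction invariant. We neither use nor
claim that property.

\begin{corollary}\label{cor:linear}
  Every non-$E$-overlapping and right-linear TRS is confluent.
\end{corollary}

\begin{proof}
  Let all symbols be additive. Then all depths are $0$, and any two distinct
  variable positions are separated. Conditions (G1)--(G3) follow from the
  linearity of the right-hand sides.
\end{proof}

If all grades are positive, only (G1) remains. This covers the
non-$E$-overlapping TRSs that are strongly depth-preserving, or strongly
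weight-preserving for positive integer weights~\cite{GOO96}, without the
requirement that the occurrences of a variable in a left-hand side have equal
depth.

\begin{example}\label{ex:mixed}
  Consider
  \[
    R_5=\left\{\begin{array}{lll}
      d(x,x)\to g(g(x)),& g(x)\to d(g(x),a),& a\to f(a),\\
      f(x)\to e(x,x),& e(x,x)\to g(f(x))
    \end{array}\right\}.
  \]
  The left-hand sides have distinct roots and only variables as arguments, so
  $R_5$ is non-$E$-overlapping. It is not right-linear, the term $g(g(x))$ is not
  almost weakly shallow, and the rule for $g$ violates (G1) whenever $k(d)>0$.
  However, $R_5$ is graded: let $d$, $g$ and $a$ be additive, and let
  $k(e)=k(f)=1$. Hence $R_5$ is confluent.
\end{example}

\subsection{Decidable conditions for confluence}

Let $\ell^\circ$ be obtained from $\ell$ by replacing its variable occurrences
with distinct fresh variables. Consider all choices of rules $\ell_1\to r_1$ and
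$\ell_2\to r_2$, renamed apart, and of a non-variable position $p$ of $\ell_2$,
except those in which $p=\varepsilon$ and the rules are the same. A TRS is
\emph{strongly non-overlapping} if $\ell_1^\circ$ and $\ell_2^\circ|_p$ are never
unifiable. It is \emph{non-$\omega$-overlapping} if $\ell_1$ and $\ell_2|_p$ are
never unifiable by a substitution of possibly infinite terms.

Both parts of the next proposition have been stated before. According
to~\cite[Section~1]{SOO26}, the first dates from 1989, and the second is due to
Oyamaguchi and Hirokawa, in an oral presentation and a personal communication.
For completeness we derive them from two published theorems:
\begin{itemize}
\item a left-linear non-overlapping TRS is confluent (Rosen~\cite{Rosen73};
  see also~\cite{Huet80});
\item in a non-$\omega$-overlapping TRS, convertible normal forms are equal
  (Kahrs and Smith~\cite{KS16}).
\end{itemize}

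\begin{proposition}\label{prop:sufficient}
  A TRS $R$ is non-$E$-overlapping if it is
  {\rm(1)}~strongly non-overlapping or {\rm(2)}~non-$\omega$-overlapping.
\end{proposition}

\begin{proof}
  Suppose that $\ell_1\sigma_1\sim(\ell_2|_p)\sigma_2$ for one of the choices
  above.

  (1) Let $R^\circ$ have a rule $\ell^\circ\to r^\circ$ for each rule $\ell\to r$
  of $R$, where $r^\circ$ is obtained from $r$ by replacing each variable $x$ with
  the variable of $\ell^\circ$ at the leftmost position of $x$ in $\ell$.
  Every $R$-step is an $R^\circ$-step. The TRS $R^\circ$ is left-linear and
  non-overlapping, hence confluent. Joining corresponding arguments, we see that
  $\ell_1\sigma_1$ and $(\ell_2|_p)\sigma_2$ reduce to a common term $t$ by
  non-root $R^\circ$-steps.

  Let $v$ be a non-variable subterm of a left-hand side of $R^\circ$. Since
  $R^\circ$ has no overlaps, a non-root step in an instance of $v$ takes place at
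  or below a variable position of $v$. Since $v$ is linear, the result is again an
  instance of $v$. Thus $t$ is a common instance of $\ell_1^\circ$ and
  $\ell_2^\circ|_p$, a contradiction.

  (2) Write $\ell_1=f(u_1,\ldots,u_n)$ and $\ell_2|_p=f(v_1,\ldots,v_n)$, so that
  $u_i\sigma_1\conv v_i\sigma_2$ for all $i$. With a fresh symbol $h$ and fresh
  constants $c_1,c_2$, add to $R$ the rules
  \[ h(u_1,\ldots,u_n)\to c_1,\qquad h(v_1,\ldots,v_n)\to c_2. \]
  The extended TRS is non-$\omega$-overlapping. Indeed, the two new left-hand
  sides do not unify over infinite terms, because $\ell_1$ and $\ell_2|_p$ do not.
  Their non-variable proper subterms are proper subterms of old left-hand sides,
  and so unify with no old left-hand side. All other new overlaps are excluded by
  the freshness of $h$. But the distinct normal forms $c_1$ and $c_2$ are
  convertible, contrary to the theorem of Kahrs and Smith.
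\end{proof}

Corollary~\ref{cor:linear} and Proposition~\ref{prop:sufficient}(1) answer
Problem~58 in its original form.

\begin{corollary}\label{cor:rta}
  Every strongly non-overlapping right-linear TRS is confluent.
\end{corollary}

\begin{corollary}\label{cor:decidable}
  Every non-$\omega$-overlapping and graded TRS is confluent, and it is decidable
  whether a given TRS has these two properties.
\end{corollary}

\begin{proof}
  Confluence follows from Proposition~\ref{prop:sufficient}(2) and
  Theorem~\ref{thm:main}. Unifiability over infinite terms is decided by
  unification without the occurs check. To decide whether a TRS is graded, try
  each choice of the set of symbols of positive grade and of a disjoint set of
  additive symbols. Such a choice determines whether (G2) and (G3) hold.
  Condition (G1) is a finite system of homogeneous linear inequalities in the
  grades, to be solved with $k(f)\geq1$ on the first set and $k(f)=0$ elsewhere.
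  Solvability over the rationals is decidable, and a rational solution gives an
  integer one by clearing denominators.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Nets allow a non-left-linear rule to be applied before its arguments are joined,
and this makes an induction on weight possible. We used them to show that
non-$E$-overlapping and graded TRSs are confluent. The theorem extends the weakly
shallow criterion of~\cite{SOO26} to all TRSs with almost weakly shallow
right-hand sides, and it solves Problem~58 of the RTA list.

Theorem~\ref{thm:main} does not contain the criteria that permit overlaps, such
as those of~\cite{GOO98,LJO15,SO10}, and it does not contain Rosen's theorem.
We do not know whether it remains true when the clause ``occurs at most once in
$r$'' is removed from (G2). Without that clause every left-linear TRS would be
graded, with all grades $0$ and no additive symbol. A positive answer would
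therefore put the left-linear and the right-linear case under one criterion.

\end{document}
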